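\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[center]{titlesec}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On the Calabi-Yau equation for taming symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{quote}
\noindent{\bf Abstract.} {\small On a closed almost K\"ahler manifold of real dimension at least six, every volume form with the right total volume is the top power of a cohomologous symplectic form taming $J$ if and only if $J$ is integrable. No ansatz is imposed on the symplectic form. In dimension four the same property forces $h_J^-=b^+-1$.}
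\end{quote}

\section{Introduction}
Yau's solution \cite{Ya} of the Calabi conjecture says that the volume form of a K\"ahler metric can be chosen at will. If $(M,J,\omega)$ is a closed K\"ahler manifold of real dimension $2n$ and $\sigma$ is a volume form with $\int_M\sigma=\int_M\omega^n$, then the Calabi-Yau equation
$$\omega'^n=\sigma$$
has a K\"ahler solution $\omega'\in[\omega]$. On a closed symplectic manifold, Moser's theorem \cite{Mo} gives a symplectic solution, which is unrelated to any given almost complex structure.

Now let $(M,g,J,\omega)$ be a closed almost K\"ahler manifold. Gromov suggested looking for a solution of the form $\omega'=\omega+dJd\phi$ which tames $J$, that is, $\omega'(v,Jv)>0$ for $v\neq0$. Delano\"e \cite{De} for $n=2$, and Wang and Zhu \cite{WZ} for all $n$, proved that such a solution exists for every $\sigma$ only if $J$ is integrable. Their argument rests on the maximum principle for $\phi$, and says nothing about other symplectic forms.

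Later work has changed the ansatz or the equation. Chu, Tosatti and Weinkove \cite{CTW} solved, up to a constant factor, the equation for the $(1,1)$-part of $\omega+dJd\phi$, which is not closed in general. In dimension four, Donaldson \cite{Do} proposed to use all $J$-compatible forms, and conjectured a priori estimates; see \cite{We,TWY,TW}. Other potentials are studied in \cite{WZZZ,TWWZ}, and in \cite{TaW} the structure $J$ is deformed. Behind these attempts lies a question which involves no ansatz:\\

Is there any symplectic form at all which satisfies the following conditions?
\begin{equation}\label{CY}
\begin{cases}
\omega'^n=\sigma,\\
\omega'\in[\omega]\ \text{tames}\ J.
\end{cases}
\end{equation}

This is one scalar equation for an unknown $1$-form, subject to an open condition. It is solvable near every point, and the set of $\sigma$ for which it is solvable on $M$ is open in $C^\infty$, by Moser's argument. Thus the local obstructions to compatible forms in higher dimensions \cite{Br} do not apply to it.

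\begin{defi}
Suppose that $\omega$ is a symplectic form taming $J$ on a closed connected manifold $M$ of dimension $2n$. Let $T_+$ be the set of smooth closed forms in $[\omega]$ which tame $J$, and let $B_+$ be the set of smooth positive volume forms with total volume $\int_M\omega^n$. Define
$$F:T_+\rightarrow B_+,\qquad F(\omega')=\omega'^n.$$
\end{defi}

In this paper we determine when $F$ is surjective, for all $n\geq3$. We write $N$ for the Nijenhuis tensor.

\begin{theo}\label{main}
Suppose that $(M,g,J,\omega)$ is a closed connected almost K\"ahler manifold of real dimension $2n\geq6$. Then $F:T_+\rightarrow B_+$ is surjective if and only if $J$ is integrable.

More precisely, let $U$ be an open set on which $N$ does not vanish identically, let $\sigma_1\in B_+$ and let $\varepsilon>0$. Then there is $\sigma\in B_+\setminus F(T_+)$ with $\sigma=\sigma_1$ outside $U$ and $\int_M|\sigma-\sigma_1|<\varepsilon$. This last assertion also holds if $\omega$ only tames $J$.
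\end{theo}

Thus the failure found by Delano\"e, Wang and Zhu cannot be repaired by any choice of potential, for any non-integrable $J$ in these dimensions. The reason is the following statement, in which $U$ may be an arbitrarily small ball.

\begin{theo}\label{local}
Suppose that $(U,J)$ is a non-integrable almost complex manifold of real dimension $2n\geq6$, with any Riemannian metric. For each $\Lambda>0$ there is a smooth compactly supported $2n$-form $\sigma_0\geq0$ with $\int_U\sigma_0=1$ such that every smooth closed $2$-form $\alpha$ which tames $J$ and has $\alpha^n\geq\sigma_0$ satisfies
$$\int_U|\alpha|\geq\Lambda.$$
\end{theo}

In dimension four we find a cohomological obstruction instead. Let $h_J^-$ be the dimension of the space of closed $J$-anti-invariant $2$-forms. It is at most $b^+-1$ in the almost K\"ahler case.

\begin{theo}\label{four}
Suppose that $(M,g,J,\omega)$ is a closed connected almost K\"ahler manifold of real dimension $4$. If $F:T_+\rightarrow B_+$ is surjective, then $h_J^-=b^+-1$.
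\end{theo}

\begin{rem}
{\rm 1) A Calabi-Yau theorem for a fixed non-integrable $J$ is therefore possible only in dimension four with $h_J^-=b^+-1$. In particular, any existence theorem for all volume forms for the equation of \cite{WZZZ} needs this hypothesis. It is automatic when $b^+=1$, and in that case solvability would follow from Donaldson's conjectured estimates \cite{Do,TW}. We do not prove those estimates. The related question of whether taming implies compatibility is answered in \cite{OA}.

2) The proof of Theorem \ref{local} tests $\alpha$ against positive $(n-1,n-1)$-forms $\Psi$. On a K\"ahler manifold, Yau's theorem bounds the volume of $\Psi$ in terms of these pairings. We show that near a point where $N\neq0$ the volume can be multiplied by a fixed factor greater than $1$, at almost no cost in the pairings. The step works at arbitrarily small scales, because an anisotropic dilation magnifies one component of $N$ to a fixed size. It can therefore be repeated indefinitely.

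3) Several tools are borrowed. The monotonicity formula is a version of that for generalized Lelong numbers \cite{Dem}. The volume of $\Psi$ uses Michelsohn's root \cite{Mi}, and testing a prescribed volume form against such forms is familiar from \cite{Ch,Po}. The model in Section \ref{S3} is a symplectic cut \cite{Le}. A different unboundedness phenomenon for volumes, on non-K\"ahler complex manifolds, was found in \cite{XZ}.}
\end{rem}

Section \ref{S2} contains estimates for closed taming forms under dilations. Section \ref{S3} obtains the gain of volume in a model. Theorems \ref{main} and \ref{local} are proved in Section \ref{S4}, and Theorem \ref{four} in Section \ref{S5}.

\section{Local theory of taming forms}\label{S2}
For a real $2$-form or current $\alpha$, let $H_J(\alpha)$ be its $(1,1)$-part, and write
$$\alpha^-=\alpha-H_J(\alpha)=\tau+\bar\tau,$$
with $\tau$ of type $(2,0)$. A form $\alpha$ tames $J$ exactly when $H_J(\alpha)>0$. We say that a current $\alpha$ \emph{semi-tames} $J$ if $H_J(\alpha)\geq0$.

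\begin{lem}\label{L1}
Suppose that $M$ is closed and the symplectic form $\omega$ tames $J$. Then $T_+$ is bounded in $L^1$.
\end{lem}
\begin{proof}
Let $\omega'\in T_+$ and write $\omega+\omega'=\tau+H+\bar\tau$. As in \cite{De,WZ}, $(\omega+\omega')^n$ is a positive combination of the non-negative forms $(\tau\wedge\bar\tau)^j\wedge H^{n-2j}$. Keeping $j=0,1$, we get
$$(\omega+\omega')^n\geq nH_J(\omega')\wedge H_J(\omega)^{n-1}+n(n-1)\,\tau\wedge\bar\tau\wedge H_J(\omega)^{n-2}.$$
The left side has integral $2^n\int_M\omega^n$. Hence $H_J(\omega')$ is bounded in $L^1$ and $\tau$ is bounded in $L^2$.
\end{proof}

Let $J_0$, $\omega_0$ and $dV$ be the standard complex structure, K\"ahler form and volume form on $\C^n$, $n\geq2$, and put $\Psi_0=\omega_0^{n-1}/(n-1)!$. Given positive integer weights $w_1,\dots,w_n$, define
$$D_s(z)=(s^{w_1}z_1,\dots,s^{w_n}z_n)\quad(s\in\C^*),\qquad h=\frac12\sum_jw_j|z_j|^2.$$
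The gradient $\xi$ of $h$ generates the real dilations $D_{e^t}$, and $J_0\xi$ generates the rotations $D_{e^{\sqrt{-1}t}}$. Put $E_a=\{h<a\}$ and $E=E_1$.

Fix $k=n+1$, and let $\|\alpha\|$ be the norm in $H^{-k}(E)$, the dual of $H_0^k(E)$. Then $\|\alpha\|\leq C\|\alpha\|_{L^1(E)}$. Given $b\in(\frac12,1)$, fix a smooth non-increasing function $\chi=\chi(h)$ which equals $1$ for $h\leq b$ and vanishes for $h\geq(1+b)/2$. Set
$$\nu(\alpha)=\int\chi\,\alpha\wedge\Psi_0,\qquad \nu(\alpha)_+=\max\{\nu(\alpha),0\}.$$
If $\alpha$ is a closed current, Cartan's formula and Stokes' theorem give
\begin{equation}\label{mono}
\nu(\mathcal L_\xi\alpha)=-\int\chi'(h)\,dh\wedge\iota_\xi\alpha\wedge\Psi_0=-\int\chi'(h)\,\alpha(\xi,J_0\xi)\,dV.
\end{equation}
In the rest of this section, $\alpha$ is a smooth closed form on $E$ which tames a smooth almost complex structure $J$, with $\|\alpha\|<\infty$. Constants depend only on the weights and on $\chi$.

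\begin{lem}\label{one}
There are $\lambda\in(0,1)$ and $C$ such that, if $\eta=\|J-J_0\|_{C^k(E)}$ is sufficiently small, then
\begin{align}
\nu(\mathcal L_\xi\alpha)&\geq-C\eta\|\alpha\|,\label{o1}\\
\|H_J(\alpha)\|_{L^1(E_{1/2})}&\leq C\nu(\alpha)_++C\eta\|\alpha\|,\label{o2}\\
\|D_\lambda^*\alpha\|&\leq\lambda\|\alpha\|+C\nu(\alpha)_++C\eta\|\alpha\|.\label{o3}
\end{align}
\end{lem}
\begin{proof}
Inequality \eqref{o1} follows from \eqref{mono}, since $\alpha(\xi,J\xi)\geq0$. The $(n-1,n-1)$-part of $\Psi_0$ with respect to $J$ is uniformly positive, and differs from $\Psi_0$ by $O(\eta)$ in $C^k$. This gives \eqref{o2}.

Now write $\alpha=\tau_0+H_0+\bar\tau_0$ with respect to $J_0$. Since $\bar\partial\tau_0=-\partial H_0$ and $\bar\partial^*\tau_0=0$, we have $\Delta\alpha=QH_0$ for a homogeneous second order operator $Q$ with constant coefficients. Let $\varphi\in C_c^\infty(E_{1/2})$ equal $1$ on $E_{1/4}$, and put $\alpha_1=\Delta^{-1}Q(\varphi H_0)$. The Fourier multiplier $\Delta^{-1}Q$ is bounded on $H^{-k}(\C^n)$, so $\|\alpha_1\|\leq C\|\alpha\|$. Also $H_0-H_J(\alpha)$ is obtained from $\alpha$ by a bundle map of size $O(\eta)$ in $C^k$. Hence, by \eqref{o2},
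$$\|\alpha_1\|\leq C\nu(\alpha)_++C\eta\|\alpha\|.$$
The form $\alpha-\alpha_1$ is harmonic on $E_{1/4}$, so it is bounded by $C\|\alpha\|$ on $E_{1/8}$. All weights are at least $1$, so
$$\|D_\lambda^*(\alpha-\alpha_1)\|\leq C'\lambda^2\|\alpha\|\qquad(0<\lambda\leq\tfrac14),$$
with $C'$ independent of $\lambda$. Fixing $\lambda\leq1/C'$ gives \eqref{o3}.
\end{proof}

\begin{prop}\label{neck}
Suppose that $0<s_0<1$ and that $\eta(s)=\|D_s^*J-J_0\|_{C^k(E)}$ satisfies
$$\sup_{s_0\leq s\leq1}\eta(s)+\int_{s_0}^1\eta(s)\frac{ds}s\leq\eta_*.$$
If $\eta_*$ is sufficiently small, independently of $s_0$, then for $s_0\leq s\leq1$,
\begin{align}
\nu(D_s^*\alpha)&\leq\nu(\alpha)+C\eta_*\|\alpha\|,\label{n1}\\
\|D_s^*\alpha\|&\leq C\nu(\alpha)_++C(s+\eta_*)\|\alpha\|.\label{n2}
\end{align}
\end{prop}
\begin{proof}
Put $a(s)=\|D_s^*\alpha\|$ and $A=\sup_{[s_0,1]}a<\infty$. Integrating \eqref{o1} gives $\nu(D_s^*\alpha)\leq\nu(\alpha)+C\eta_*A$. Then \eqref{o3} gives
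$$a(\lambda s)\leq\lambda a(s)+C\nu(\alpha)_++C\eta_*A.$$
Since $a(s)\leq C\|\alpha\|$ on $[\lambda,1]$, iteration yields
$$a(s)\leq Cs\|\alpha\|+C\nu(\alpha)_++C\eta_*A.$$
As $|\nu(\alpha)|\leq C\|\alpha\|$, it follows that $A\leq C\|\alpha\|$ when $\eta_*$ is small. Both assertions follow.
\end{proof}

The next lemma prevents the anti-invariant part of $\alpha$ from supplying much volume on its own.

\begin{lem}\label{point}
If $J$ lies in a sufficiently small $C^\infty(\bar E)$-neighborhood of $J_0$, then $\inf_{E_{1/4}}|\alpha|\leq C\|\alpha\|$.
\end{lem}
\begin{proof}
A non-zero real anti-invariant $2$-form has rank at least four. Thus the symbol of $d$ on such forms is injective, and $\Pi d^*d$ is elliptic on them, where $\Pi$ is the projection to anti-invariant forms. Let $\varphi\in C_c^\infty(E_{1/2})$ equal $1$ near $\bar E_{1/4}$. Since
$$d(\varphi\alpha^-)=-d(\varphi H_J(\alpha))+d\varphi\wedge\alpha,$$
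a parametrix gives
$$\alpha^-=P(\varphi H_J(\alpha))+S\alpha\qquad\text{on }E_{1/4}.$$
Here $P$ is a pseudodifferential operator of order zero, and $S$ is bounded from $H^{-k}(E)$ to $C^0(E_{1/4})$. Operators of order zero are of weak type $(1,1)$ \cite[Chapters I and VI]{St}. These bounds involve only finitely many derivatives of $J$, so they are uniform near $J_0$. By \eqref{o2}, the set of points of $E_{1/4}$ where $|\alpha|>t\|\alpha\|$ has measure at most $C/t$ for large $t$. The lemma follows.
\end{proof}

Finally, let $\Psi$ be a continuous semi-positive $(n-1,n-1)$-form on an almost complex manifold. If $\alpha$ tames $J$, then $\alpha\wedge\Psi=H_J(\alpha)\wedge\Psi\geq0$. Where $\Psi$ is positive, it equals $\varpi^{n-1}/(n-1)!$ for a unique positive $(1,1)$-form $\varpi$. Put $v(\Psi)=\varpi^n/n!$ at these points, $v(\Psi)=0$ elsewhere, and
$$\Vol(\Psi)=\int v(\Psi).$$
This volume is invariant under diffeomorphisms and homogeneous of degree $n/(n-1)$. For any Riemannian metric $g$, writing $\varpi$ in normal form gives
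\begin{equation}\label{vol}
v(\Psi)=\left(\frac{(*\Psi)^n}{n!\,dV_g}\right)^{1/(n-1)}dV_g .
\end{equation}
The right side does not involve $J$. Note that $\Vol(\Psi_0|_E)=|E|$, the Euclidean volume of $E$.

\section{A non-integrable model}\label{S3}
In this section $n\geq3$, and the we use the weights
\begin{equation}\label{wts}
(w_1,\dots,w_n)=(1,1,\kappa,2,\dots,2),\qquad\kappa=k+4.
\end{equation}
Put $\vartheta=z_1dz_2-z_2dz_1$. Let $J_\epsilon$ be the almost complex structure on $\C^n$ whose $(1,0)$-forms are spanned by
$$dz_3+\epsilon\bar\vartheta,\qquad dz_j\quad(j\neq3).$$
Since $\kappa>2$, we have $D_s^*J_\epsilon\to J_0$ smoothly on compact sets as $|s|\to\infty$.

Let $X$ be the quotient of $\C^{n+1}\setminus\{0\}$ by the action $(Z_0,Z)\mapsto(sZ_0,D_sZ)$. This weighted projective space is a compact complex orbifold with $H^{2,0}(X)=0$, and it contains $\C^n=\{[1:z]\}$. Give it the K\"ahler form $\omega_X$ obtained by reduction at the level $\frac12|Z_0|^2+h(Z)=1$. Explicitly, for $z\in\C^n$ let $t>0$ solve $\frac12t^2+h(D_tz)=1$, and put $G(z)=D_tz$. Then $G:\C^n\to E$ is a diffeomorphism and $\omega_X=G^*\omega_0$. In particular $X$ has volume $|E|$.

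With $\partial_3=\partial/\partial z_3$, we have in homogeneous coordinates
$$\bar\vartheta\otimes\partial_3=\frac{Z_0^\kappa}{\bar Z_0^2}\,(\bar Z_1d\bar Z_2-\bar Z_2d\bar Z_1)\otimes\frac{\partial}{\partial Z_3}.$$
So this tensor, and with it $J_\epsilon$, extends to $X$ with class $C^{\kappa-3}=C^{k+1}$ in orbifold charts.

\begin{lem}\label{gain0}
There are $\epsilon>0$ and a real $(2n-3)$-form $\zeta$ of class $C^{k+1}$ on $X$ such that
$$\widehat\Psi=\frac{\omega_X^{n-1}}{(n-1)!}+d\zeta$$
is a positive $(n-1,n-1)$-form for $J_\epsilon$ and $\Vol(\widehat\Psi)>|E|$.
\end{lem}
\begin{proof}
Types, adjoints and norms refer to the K\"ahler structure of $X$. We use Hodge theory on orbifolds \cite{Ba}, with Green operator $\mathcal G$. Every $(2,0)$-form $q$ splits orthogonally as
$$q=\partial a_1+\partial^*a_3,\qquad a_1=\partial^*\mathcal Gq,\quad a_3=\partial\mathcal Gq.$$
Define
$$Rq=2\re(q-\bar\partial a_1).$$
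Then $(Rq)^{2,0}=q$, and $R$ is bounded on $C^{k,1/2}$ by the Schauder estimates.

Since $\partial^*a_1=0$, the K\"ahler identities show that $da_1$ is primitive. Hence $Rq$ is primitive. Moreover
$$*(\partial a_1-\bar\partial a_1)=da_1\wedge\frac{\omega_X^{n-2}}{(n-2)!},\qquad\partial^*a_3=d^*a_3.$$
Thus $*Rq=d\zeta$, with $\zeta\in C^{k+1}$ if $q\in C^{k,1/2}$.

A real primitive $2$-form $\beta$ satisfies
$$\beta^2\wedge\frac{\omega_X^{n-2}}{(n-2)!}=(|\beta^-|^2-|\beta^{1,1}|^2)\,dV_X.$$
Applied to the exact form $2\re da_1$, this shows that $2\re\bar\partial a_1$ and $2\re\partial a_1$ have the same $L^2$ norm. Applying it next to $Rq$ and expanding \eqref{vol}, we obtain
\begin{equation}\label{second}
\Vol\big({*}(\omega_X+Rq)\big)=|E|+\frac{\|2\re\partial^*a_3\|_{L^2}^2}{2(n-1)}+O(\|Rq\|_{C^0}^3),
\end{equation}
where the left side is defined by \eqref{vol}.

It remains to choose $q$. The $(2,0)$-forms for $J_\epsilon$ are $\psi+\epsilon\bar\vartheta\wedge\iota_{\partial_3}\psi$, with $\psi$ of type $(2,0)$ for $J_0$. For a real $2$-form $\beta$, the form $*\beta$ has type $(n-1,n-1)$ for $J_\epsilon$ exactly when $\beta$ pairs to zero with all of them, under the complex bilinear extension of the metric. This condition reads
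$$\beta^{2,0}=\epsilon L(\beta^{1,1}),$$
where $L$ is a real linear bundle map of class $C^{k+1}$ on $X$. Since contraction with $\partial_3$ is adjoint to exterior multiplication by its metric dual,
$$\overline{L(\omega_X)}=c_0\,\bar\vartheta\wedge\iota_{\partial_3}\omega_X$$
for a constant $c_0\neq0$. For small $\epsilon$, the equation
$$q=\epsilon L\big(\omega_X+(Rq)^{1,1}\big)$$
is solved by a Neumann series, and $q=\epsilon L(\omega_X)+O(\epsilon^2)$ in $C^{k,1/2}$. The form $\iota_{\partial_3}\omega_X$ is $\bar\partial$-closed, and its $d\bar z_3$-coefficient does not vanish. Therefore
$$\bar\partial\,\overline{L(\omega_X)}=2c_0\,d\bar z_1\wedge d\bar z_2\wedge\iota_{\partial_3}\omega_X\neq0.$$
So $L(\omega_X)$ is not $\partial$-closed, and the middle term of \eqref{second} is at least a positive multiple of $\epsilon^2$. The last term is $O(\epsilon^3)$. For small $\epsilon$, the form $\widehat\Psi=*(\omega_X+Rq)$ is positive and has the required properties.
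\end{proof}

Fix such $\epsilon$ and $\widehat\Psi$. They depend only on $n$.

\begin{lem}\label{flux}
Suppose that $\alpha$ is a closed current on $\C^n$ which semi-tames $J_\epsilon$, and that $\|D_S^*\alpha\|$ is bounded for large real $S$. Then
$$b^{n-1}\int_{\C^n}H_{J_\epsilon}(\alpha)\wedge\widehat\Psi\leq\limsup_{S\to\infty}\nu(D_S^*\alpha).$$
\end{lem}
\begin{proof}
Let $I\in[0,\infty]$ be the integral on the left. Put $\gamma_0=\frac12\sum(x_jdy_j-y_jdx_j)$. Then $\widehat\Psi=d\Gamma$ on $\C^n$, where
$$\Gamma=\frac{G^*(\gamma_0\wedge\omega_0^{n-2})}{(n-1)!}+\zeta.$$
By monotone convergence and Stokes' theorem,
\begin{equation}\label{I}
I=\lim_{|s|\to\infty}\int\chi\,D_s^*(\alpha\wedge\widehat\Psi)=-\lim_{|s|\to\infty}\int d\chi\wedge D_s^*\alpha\wedge D_s^*\Gamma.
\end{equation}
Let $\varrho:\C^n\setminus\{0\}\to\partial E$ be the retraction along real dilations, put $\gamma_\infty=\varrho^*\gamma_0$, and let $\pi(z)=[0:z]$. We have $[1:D_sz]=[1/s:z]$, and $G\circ D_S\to\varrho$ as $S\to\infty$. Also $G$ commutes with the rotations. Hence, in $C^k_{\rm loc}(\C^n\setminus\{0\})$,
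$$D_s^*\Gamma\longrightarrow\Gamma_\infty=\frac{\gamma_\infty\wedge(d\gamma_\infty)^{n-2}}{(n-1)!}+\pi^*\zeta.$$

Average $D_s^*\alpha$ over $e^T\leq|s|\leq e^{2T}$ with respect to the Haar measure of $\C^*$, and let $\alpha_\infty$ be a weak limit in $H^{-k}_{\rm loc}(\C^n)$ as $T\to\infty$. It is closed and $\C^*$-invariant, and it semi-tames $J_0$. By \eqref{I} and the rotation invariance of $\nu$,
$$I=-\int d\chi\wedge\alpha_\infty\wedge\Gamma_\infty,\qquad\nu(\alpha_\infty)\leq\limsup_{S\to\infty}\nu(D_S^*\alpha).$$

We claim that $\iota_\xi\alpha_\infty=\iota_{J_0\xi}\alpha_\infty=0$ on $\C^n\setminus\{0\}$. By \eqref{mono} and invariance, the positive measure $\alpha_\infty(\xi,J_0\xi)$ vanishes there. Positivity then gives $\iota_{\xi^{1,0}}H_{J_0}(\alpha_\infty)=0$. Thus $\iota_{\xi^{1,0}}\alpha_\infty$ has type $(1,0)$. It is closed by Cartan's formula, so it is a holomorphic $1$-form. It extends across the origin by Hartogs' theorem. Being invariant under dilations, it is zero. This proves the claim.

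So $\alpha_\infty$ is basic for the $\C^*$-action, and $\alpha_\infty\wedge\pi^*\zeta=0$ for degree reasons. On $\{h=a\}$, both $\gamma_\infty$ and $\gamma_0/a$ are connection forms for the circle action. The integral
$$\frac1{(n-1)!}\int_{\{h=a\}}\alpha_\infty\wedge\gamma\wedge(d\gamma)^{n-2}$$
depends neither on the connection form $\gamma$, by Stokes' theorem, nor on $a$. Taking $\gamma=\gamma_\infty$ shows that it equals $I$. Taking $\gamma=\gamma_0/a$ gives
$$\nu(\alpha_\infty)=-\int d\chi\wedge\alpha_\infty\wedge\frac{\gamma_0\wedge\omega_0^{n-2}}{(n-1)!}=I\int_0^1-\chi'(a)\,a^{n-1}da\geq b^{n-1}I.\qedhere$$
\end{proof}

\section{Global theory of the Calabi-Yau equation}\label{S4}
Let $(U,J)$ be an almost complex manifold of dimension $2n\geq4$ with a Riemannian metric. Let $\Psi$ be a continuous semi-positive $(n-1,n-1)$-form which is positive at a point $p$. A chart centered at $p$ is \emph{adapted} if $J(p)=J_0$ and $\Psi(p)=\Psi_0$ in it.

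Given an adapted chart, a choice of weights and a small $\ell>0$, put $B=\ell E$. Let $\alpha_\ell$ and $J^\ell$ be the pull-backs of a form $\alpha$ and of $J$ by $z\mapsto\ell z$. As $\ell\to0$, uniformly over forms $\alpha$ taming $J$ on $B$,
\begin{equation}\label{scale}
\begin{gathered}
\ell^{2n-2}\nu(\alpha_\ell)_+\leq\int_B\alpha\wedge\Psi+o(1)\int_B|\alpha|,\qquad\ell^{2n-2}\|\alpha_\ell\|\leq C_p\int_B|\alpha|,\\
\Vol(\Psi|_B)=(1+o(1))\,\ell^{2n}|E|.
\end{gathered}
\end{equation}
Constants written $C_p$ may depend on $J$, $\Psi$, $p$ and the chart. The key step is the following.

\begin{prop}\label{gain}
Suppose that $n\geq3$. There is $c=c(n)>0$ with the following property. Suppose that $N(p)\neq0$ and $\delta>0$, and use the weights \eqref{wts}. In a suitable adapted chart, for all small $\ell$, there is a continuous semi-positive $(n-1,n-1)$-form $\Psi_B$ with compact support in $B$ such that
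$$\Vol(\Psi_B)\geq(1+2c)\Vol(\Psi|_B)$$
and, for every smooth closed form $\alpha$ taming $J$ on $B$,
\begin{equation}\label{cost}
\int_B\alpha\wedge\Psi_B\leq\int_B\alpha\wedge\Psi+\delta\int_B|\alpha|.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{gain0}, we can fix $b<1$, $c>0$ and $\varphi\in C_c^\infty(\C^n)$ with $0\leq\varphi\leq1$, all depending only on $n$, such that $\Phi=b^{n-1}\varphi\widehat\Psi$ has volume greater than $(1+2c)|E|$.

\emph{The chart.} The tensor $N$ is skew and conjugate linear in each argument. Suppose that $Y_1\wedge Y_2\wedge N(Y_1,Y_2)=0$ in $\Lambda^3_\C T_pU$ for all $Y_1,Y_2$. The variables and their conjugates are independent in a polynomial identity. So $Y_1\wedge Y_2\wedge N(Y_3,Y_4)=0$ for all $Y_1,\dots,Y_4$, and $N(p)=0$ because $n\geq3$. Hence there is a unitary frame, for the Hermitian form determined by $\Psi(p)$, in which $N(e_1,e_2)$ has a non-zero $e_3$-component.

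In an adapted chart with this frame, the $(1,0)$-forms are spanned by forms $dz_a+\sum_ju^a_j\,d\bar z_j$ with $u^a_j(0)=0$. A quadratic change of coordinates removes the terms $z_id\bar z_j$ and the symmetric part of the terms $\bar z_id\bar z_j$. This leaves
$$u^a_j(z)=\sum_iN^a_{ij}\bar z_i+O(|z|^2),\qquad N^a_{ij}=-N^a_{ji}.$$
Up to a fixed non-zero factor, the $N^a_{ij}$ are the components of $N(p)$. Multiplying $z_3$ by a phase, we may assume $N^3_{12}>0$.

\emph{The dilation.} The corresponding coefficients of $D_s^*J^\ell$ are $s^{w_j-w_a}u^a_j(\ell D_sz)$. For $i\neq j$ we have $w_a-w_i-w_j\leq\kappa-3$, except when $a=3$ and $\{i,j\}=\{1,2\}$. The quadratic remainder contributes $O(\ell^2s^{3-\kappa})$. Thus, in $C^k$ on bounded sets,
$$D_s^*J^\ell=J_{\ell s^{2-\kappa}N^3_{12}}+O(\ell s^{3-\kappa})\qquad(0<s\leq1),$$
as long as $\ell s^{2-\kappa}$ stays bounded. Define $r=r(\ell)$ by $\ell r^{2-\kappa}N^3_{12}=\epsilon$. Then $r\to0$ as $\ell\to0$, and
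\begin{gather}
D_r^*J^\ell\to J_\epsilon\quad\text{in }C^k_{\rm loc}(\C^n),\label{conv}\\
\|D_s^*J^\ell-J_0\|_{C^k(E)}\leq C_p(r/s)^{\kappa-2}\qquad(r\leq s\leq1).\label{dev}
\end{gather}

Let $\Phi_\ell$ be the $(n-1,n-1)$-part of $\Phi$ with respect to $D_r^*J^\ell$. By \eqref{conv}, it is semi-positive for small $\ell$ and tends to $\Phi$ in $C^k$. Let $\Psi_B$ be the image of $\ell^{2n-2}\Phi_\ell$ under $z\mapsto\ell D_rz$. It has compact support in $B$, and its volume is $\ell^{2n}\Vol(\Phi_\ell)$. The volume inequality follows from \eqref{scale}.

\emph{The pairing.} Suppose that \eqref{cost} fails along a sequence $\ell\to0$. Normalize the offending forms by $\int_B|\alpha|=\ell^{2n-2}$. By \eqref{scale}, $\|\alpha_\ell\|$ is bounded. We may assume that $\nu(\alpha_\ell)\to\nu_0$, and we have
\begin{equation}\label{bad}
\int D_r^*\alpha_\ell\wedge\Phi_\ell\geq\nu_0+\delta-o(1).
\end{equation}
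By \eqref{dev}, Proposition \ref{neck} applies with $s_0=Sr$ and $\eta_*=C_pS^{2-\kappa}$, for $S_0\leq S<1/r$, where $S_0$ is independent of $\ell$. It gives
$$\|D_{Sr}^*\alpha_\ell\|\leq C_p,\qquad\nu(D_{Sr}^*\alpha_\ell)\leq\nu(\alpha_\ell)+C_pS^{2-\kappa}.$$
So a subsequence of $D_r^*\alpha_\ell$ converges weakly in $H^{-k}_{\rm loc}(\C^n)$ to a closed current $\widehat\alpha$. This current semi-tames $J_\epsilon$, by \eqref{conv}. The norms $\|D_S^*\widehat\alpha\|$ are bounded for $S\geq S_0$, and $\limsup_S\nu(D_S^*\widehat\alpha)\leq\nu_0$. Lemma \ref{flux} gives $\int\widehat\alpha\wedge\Phi\leq\nu_0$, which contradicts \eqref{bad}.
\end{proof}

The volume of a taming form is not controlled pointwise by its $(1,1)$-part. We get around this by concentrating the prescribed volume. Take all weights equal to $1$, and fix a smooth form $\sigma_*\geq0$ with compact support in $E$ and integral $1$, which is positive on $\bar E_{1/4}$.

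\begin{prop}\label{conc}
Take all weights equal to $1$. In any adapted chart and for all small $\ell$, there is a smooth $2n$-form $\sigma_B\geq0$, with compact support in $B$ and integral $1$, with the following property. If $\alpha$ is a smooth closed form taming $J$ on $B$ and $\alpha^n\geq m\sigma_B$ with $m>0$, then
$$m^{1/n}\Vol(\Psi|_B)^{(n-1)/n}\leq C_n\int_B\alpha\wedge\Psi+\int_B|\alpha|,$$
where $C_n$ depends only on $n$.
\end{prop}
\begin{proof}
Take $b=3/4$. Let $\sigma_B$ be the image of $\sigma_*$ under $z\mapsto\ell sz$, where $s\in(0,1)$ is to be chosen. Then $(D_s^*\alpha_\ell)^n\geq m\sigma_*$. The structures $D_t^*J^\ell$, $0<t\leq1$, differ from $J_0$ by $O(\ell t)$ in every $C^j$ norm. Lemma \ref{point} and \eqref{n2} give
$$m^{1/n}\leq C\|D_s^*\alpha_\ell\|\leq C\nu(\alpha_\ell)_++C(s+C_p\ell)\|\alpha_\ell\|,$$
with $C$ depending only on $n$. Multiply by $\ell^{2n-2}$ and use \eqref{scale}. The result follows by taking first $s$ and then $\ell$ small.
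\end{proof}

\noindent{\bf Proof of Theorem \ref{local}.}\quad Call a continuous semi-positive $(n-1,n-1)$-form $\Psi$ \emph{$t$-bounded} if it has compact support in $\{N\neq0\}$ and
$$\int_U\alpha\wedge\Psi\leq t\int_U|\alpha|$$
for all smooth closed forms $\alpha$ taming $J$. There is a $\frac12$-bounded form with positive volume, since any sufficiently small $\Psi$ supported in $\{N\neq0\}$ is $\frac12$-bounded.

Let $\Psi$ be $t$-bounded with positive volume, and let $\delta>0$. The measure $v(\Psi)$ is absolutely continuous and is carried by the open set where $\Psi$ is positive. At each point of this set, Proposition \ref{gain} provides arbitrarily small neighborhoods $B$, whose eccentricity is locally bounded. By Vitali's covering theorem, there are finitely many disjoint such sets $B_j$ with
$$\sum_j\Vol(\Psi|_{B_j})\geq\frac{1+c}{1+2c}\Vol(\Psi).$$
Then $\sum_j\Psi_{B_j}$ is $(t+\delta)$-bounded, and its volume is at least $(1+c)\Vol(\Psi)$. Repeat this with $\delta=\frac14,\frac18,\dots$. Since $c$ depends only on $n$, we obtain $1$-bounded forms of arbitrarily large volume.

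Let $\Psi$ be such a form. By Vitali's theorem again, there are finitely many disjoint sets $B_j$ as in Proposition \ref{conc} such that the numbers $v_j=\Vol(\Psi|_{B_j})>0$ have sum $v\geq\frac12\Vol(\Psi)$. Put
$$\sigma_0=\sum_j\frac{v_j}v\,\sigma_{B_j}.$$
If $\alpha$ is closed, tames $J$ and has $\alpha^n\geq\sigma_0$, then
$$v^{(n-1)/n}=\sum_j\Big(\frac{v_j}v\Big)^{1/n}v_j^{(n-1)/n}\leq C_n\int_U\alpha\wedge\Psi+\int_U|\alpha|\leq(C_n+1)\int_U|\alpha|.$$
As $v$ can be arbitrarily large, the theorem follows.\qed\\

\noindent{\bf Proof of Theorem \ref{main}.}\quad If $J$ is integrable, then $F$ is surjective by Yau's theorem \cite{Ya}. It remains to prove the second assertion, assuming only that $\omega$ tames $J$.

Choose $\varphi\in C_c^\infty(U)$ with $0\leq\varphi\leq\frac12$ such that $t=\int_M\varphi\sigma_1$ lies in $(0,\varepsilon/2)$. By Lemma \ref{L1}, there is $C_0$ with $\int_M|\omega'|\leq C_0$ for all $\omega'\in T_+$. Let $\sigma_0$ be given by Theorem \ref{local} on $U$, with $\Lambda>t^{-1/n}C_0$, and put
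$$\sigma=(1-\varphi)\sigma_1+t\sigma_0.$$
Then $\sigma\in B_+$, $\sigma=\sigma_1$ outside $U$, and $\int_M|\sigma-\sigma_1|<\varepsilon$. Suppose that $\omega'\in T_+$ satisfies $\omega'^n=\sigma$. Then $\alpha=t^{-1/n}\omega'$ has $\alpha^n\geq\sigma_0$ and $\int_U|\alpha|<\Lambda$, a contradiction.\qed

\section{The four-dimensional case}\label{S5}
Section \ref{S3} needs three complex directions. For $n=2$ we use a single global test form instead. Since its gain is finite, we need Proposition \ref{conc} with the sharp constant. Throughout this section all weights equal $1$, so $E=\{|z|^2<2\}$. We write $d^cf=-df\circ J$.

Let $(M,g,J,\omega)$ be a closed almost K\"ahler $4$-manifold, and let $\Psi$ be a smooth closed positive $(1,1)$-form. Fix distinct points $p_j$ with adapted charts, and numbers $m_j>0$ with $\sum m_j=\int_M\omega^2$. Let $\sigma_{j,r}$ be the image of $\sigma_*$ under $z\mapsto rz$ in the $j$-th chart, and put
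\begin{equation}\label{sr}
\sigma_r=r\omega^2+(1-r)\sum_jm_j\sigma_{j,r}\in B_+.
\end{equation}

\begin{lem}\label{sharp}
Suppose that $\alpha_r\in T_+$ and $\alpha_r^2=\sigma_r$ for a sequence $r\to0$. Let $\widetilde\alpha_r$ be the pull-back of $\alpha_r$ by $z\mapsto rz$ in the $j$-th chart. Suppose that $\widetilde\alpha_r$ converges to a current $\widehat\alpha$ on $\C^2$ with
$$\int_{|z|<S}\widehat\alpha\wedge\omega_0\leq\pi^2a_0S^2\qquad\text{for all }S>0.$$
Then $m_j\leq\pi^2a_0^2$.
\end{lem}
\begin{proof}
Use the almost K\"ahler metric of $\Psi$. Constants are independent of $r$. By Lemma \ref{L1}, Proposition \ref{neck} and \eqref{o2}, the positive measure $\mu=\alpha_r\wedge\Psi$ satisfies
\begin{equation}\label{morrey}
\mu(B(x,s))\leq Cs^2\qquad(x\in M,\ s>0).
\end{equation}

\emph{Potentials.} Let $\phi$ be the solution with mean zero of the Poisson equation $dd^c\phi\wedge\Psi=(\alpha_r-\omega)\wedge\Psi$. Write
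$$\alpha_r=\omega+dd^c\phi+d\gamma$$
with $\gamma$ coexact. The self-dual part of $d\gamma$ is $\alpha_r^--(dd^c\phi)^-$, and $|(dd^c\phi)^-|\leq C|d\phi|$. Let $I_i$ be the integral operator with kernel $\operatorname{dist}(x,y)^{i-4}$. The standard bounds for Green's kernels, and the positivity of $\mu$, give
$$\phi\leq C,\qquad I_2\mu\leq C(1+|\phi|),\qquad|d\phi|\leq CI_1\mu,\qquad|\gamma|\leq CI_1(|\alpha_r^-|+|d\phi|).$$
Since $I_1I_1\mu\leq CI_2\mu$, we obtain
\begin{equation}\label{gam}
|\gamma|\leq C\big(I_1|\alpha_r^-|+1+|\phi|\big).
\end{equation}
Moreover $|\alpha_r^-|^2\leq C\sigma_r/\omega^2$, because $\alpha_r^2=H_J(\alpha_r)^2+(\alpha_r^-)^2$.

Let $\phi_s$ be the mean of $\phi$ over $\{|z|<s\}$ in the $j$-th chart. By \eqref{morrey}, the mean of $|d\phi|$ over this ball is at most $C/s$. So the mean oscillation of $\phi$ on such balls is bounded, and $|\phi_r|\leq C\log(1/r)$. Since $\Delta\phi\geq-C$, we also have $\sup_{|z|<s}\phi\leq\phi_s+C$.

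Put $\widetilde\phi(z)=\phi(rz)-\phi_r$. These functions are bounded in $W^{1,1}_{\rm loc}(\C^2)$, and any limit $\widehat\phi$ satisfies $dd^c\widehat\phi\wedge\omega_0=\widehat\alpha\wedge\omega_0$. Jensen's formula and the hypothesis on $\widehat\alpha$ now give
\begin{equation}\label{growth}
\limsup_{r\to0}\ \sup_{|z|\leq S}\widetilde\phi\leq\frac{a_0}2\log S+C\qquad(S\geq1).
\end{equation}

From now on we work in the rescaled chart, with the rescaled $J$. Absorbing a local primitive of $\omega$ into $\gamma$, we have $\widetilde\alpha_r=dd^c\widetilde\phi+d\widetilde\gamma$. By \eqref{sr} and \eqref{gam}, on any fixed ball and for small $r$,
\begin{equation}\label{small}
|\widetilde\alpha_r^-|\leq C\,\mathbf 1_E+o(1),\qquad|\widetilde\gamma|\leq C(1+|z|)^{-3}+Cr(1+|\phi(rz)|).
\end{equation}

\emph{Comparison.} Fix $a>a_0$, and put $\psi=\frac a4\log(1+|z|^2)$ and $u=\widetilde\phi-\psi$. For $L>1$, choose a smooth function $f$ which equals $0$ on $(-\infty,-2L]$ and $1$ on $[-L,\infty)$, with $0\leq f'\leq2/L$. By \eqref{growth}, there is $S=S(L)\geq2$ such that $f(u)$ vanishes near $|z|=S$ for small $r$. Put $\Theta=\widetilde\alpha_r+dd^c\psi$. Integrating over $|z|\leq S$, we get
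\begin{equation}\label{comp}
\int f(u)\big(\widetilde\alpha_r^2-(dd^c\psi)^2\big)=-\int f'(u)\,du\wedge(d^cu+\widetilde\gamma)\wedge\Theta.
\end{equation}
For small $r$ we have $H_J(\Theta)\geq C^{-1}(1+|z|)^{-4}$ on this ball, and $|\Theta^-|\leq C\mathbf 1_E+o(1)$. By type, $du\wedge d^cu\wedge\Theta=du\wedge d^cu\wedge H_J(\Theta)\geq0$. Using the Cauchy-Schwarz inequality to absorb the terms linear in $du$, we bound the right side of \eqref{comp} by
$$\frac CL\int_{\{u\geq-2L\}}|\widetilde\gamma|^2\big(|H_J(\Theta)|+(1+|z|)^4|\Theta^-|^2\big)dV.$$
On $\{u\geq-2L\}$ we have $|\phi(rz)|\leq C\log(1/r)+2L+C$, so the last term in \eqref{small} tends to zero uniformly there. By \eqref{morrey}, the mass of $H_J(\Theta)$ on balls about the origin grows at most quadratically. Thus the right side of \eqref{comp} is at most $C/L+o(1)$, with $C$ independent of $L$.

On the left side, $\int f(u)(dd^c\psi)^2\leq\pi^2a^2+o(1)$. Since $u$ is bounded in $L^1(E)$, we also have $\int f(u)\widetilde\alpha_r^2\geq(1-r)m_j-C/L$. Letting $r\to0$, then $L\to\infty$, and then $a\to a_0$, we obtain the lemma.
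\end{proof}

\noindent{\bf Proof of Theorem \ref{four}.}\quad Suppose that $F$ is surjective and $h_J^-<b^+-1$. By \cite{DLZ}, $H^2(M;\mathbb R)$ is the direct sum of the subspaces represented by closed $J$-invariant and by closed $J$-anti-invariant forms. These subspaces are orthogonal, and the intersection form is positive definite on the second. So it has at least two positive directions on the first. Hence there is a closed real $(1,1)$-form $\beta$ with $\int_M\beta\wedge\omega=0$ and $\int_M\beta^2>0$. For small $t>0$, the form $\Psi=\omega+t\beta$ is positive, and
\begin{equation}\label{viol}
V:=\int_M\omega^2=\int_M\omega\wedge\Psi<\int_M\Psi^2.
\end{equation}

Fix $b\in(\frac12,1)$ and a small $\delta>0$. By \eqref{n1} and \eqref{scale}, in an adapted chart at any point and for all small $\ell$, every $\alpha\in T_+$ satisfies
$$\ell^2\nu(D_s^*\alpha_\ell)\leq A_B(\alpha):=\int_B\alpha\wedge\Psi+\delta\int_B|\alpha|\qquad(0<s\leq1).$$
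We may also assume that $\int_B\Psi^2\leq(1+\delta)4\pi^2\ell^4$. By Vitali's theorem, choose finitely many disjoint such sets $B_j=\ell_jE$, with centers $p_j$, such that the numbers $v_j=\int_{B_j}\Psi^2$ have sum $v\geq(1-\delta)\int_M\Psi^2$. Put $m_j=Vv_j/v$, and let $\alpha_r\in T_+$ solve $\alpha_r^2=\sigma_r$, with $\sigma_r$ as in \eqref{sr}.

Pass to a sequence $r\to0$ along which $A_{B_j}(\alpha_r)\to A_j$ and, by \eqref{n2}, the rescaled forms converge in each chart. Since $\chi=1$ on $|z|^2\leq2b$, the hypothesis of Lemma \ref{sharp} holds with $a_0=A_j/(2\pi^2b\ell_j^2)$. Therefore
$$A_j\geq2\pi b\,\ell_j^2\sqrt{m_j}\geq b\sqrt{m_jv_j/(1+\delta)}.$$
On the other hand $\sum_jA_j\leq V+C_0\delta$, where $C_0$ is the bound from Lemma \ref{L1}. Summing over $j$, we get
$$V+C_0\delta\geq b\left(\frac{1-\delta}{1+\delta}\,V\int_M\Psi^2\right)^{1/2}.$$
Letting $\delta\to0$ and $b\to1$ contradicts \eqref{viol}.\qed

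\end{document}
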